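\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{scenario}[lemma]{Scenario}

\newcommand{\dichi}{\overrightarrow{\chi}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\stmt}[2]{\begin{equation}\label{#1}\parbox{0.85\textwidth}{\itshape #2}\end{equation}}

\title{A short proof of the directed Gyárfás--Sumner conjecture for orientations of $P_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dichromatic number of an oriented graph is the least number of acyclic sets needed to cover its vertices. Aboulker, Charbit, and Naserasr conjectured that it is bounded in terms of the clique number $\omega$ once any fixed oriented forest is excluded as an induced subgraph. Cook, Masařík, Pilipczuk, Reinald, and Souza proved this for the orientations of the four-vertex path, with the bound $(\omega+7)^{\omega+8.5}$. We give a short, self-contained proof of their theorem. It treats all four orientations by one argument and lowers the bound to $13^{\omega-1}$.
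\end{abstract}

\section{Introduction}

When do small cliques force a graph to have small chromatic number? Erd\H{o}s \cite{Erdos} showed that graphs of large girth can need arbitrarily many colors, so excluding a fixed induced subgraph can suffice only if that subgraph is a forest. Gyárfás and Sumner predicted that every forest suffices. We study a version of their conjecture for oriented graphs, and begin with the terminology needed to state it.

An \emph{oriented graph} $D$ is obtained from a finite simple graph by directing each edge. If $u\to v$ is an arc, then $u$ is an \emph{in-neighbor} of $v$, the vertex $v$ is an \emph{out-neighbor} of $u$, and the two are \emph{adjacent}, or \emph{neighbors}. We write $N(v)$ for the set of neighbors of $v$, and $N[S]$ for a set $S$ together with all neighbors of its vertices. A \emph{clique} is a set of pairwise adjacent vertices, and $\omega(D)$ is the largest size of a clique. The length of a shortest directed path from $u$ to $v$ is $\dist(u,v)$, and $D$ is \emph{strongly connected} if such a path always exists. A graph or oriented graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. The path on $t$ vertices is $P_t$.

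\begin{conjecture}[Gyárfás \cite{Gyarfas}, Sumner \cite{Sumner}]
For each forest $F$, the chromatic number of $F$-free graphs is bounded by a function of their clique number.
\end{conjecture}

See \cite{SS} for a survey. The statement fails if we merely orient the forest and the graphs: the paths $\to\to\to$ and $\leftarrow\to\leftarrow$ are counterexamples \cite{KT,Gyarfas115}. Aboulker, Charbit, and Naserasr therefore turned to Neumann-Lara's notion of coloring \cite{NL}. A \emph{dicoloring} of $D$ is a vertex coloring without monochromatic directed cycles, and the \emph{dichromatic number} $\dichi(D)$ is the fewest colors in a dicoloring. For $Z\subseteq V(D)$, we write $\dichi(Z)$ for the dichromatic number of the induced subgraph $D[Z]$. Call $H$ \emph{$\dichi$-bounding} if $\dichi(D)$ is bounded by a function of $\omega(D)$ over all $H$-free oriented graphs $D$.

\begin{conjecture}[Aboulker, Charbit, and Naserasr \cite{ACN}]\label{con:acn}
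All oriented forests are $\dichi$-bounding.
\end{conjecture}

The following results are the closest to ours.
\begin{itemize}
\item Chudnovsky, Scott, and Seymour \cite{CSS} settled oriented stars and the paths $\to\to\leftarrow$ and $\leftarrow\to\to$. In these cases even the chromatic number is bounded.
\item Cook, Masařík, Pilipczuk, Reinald, and Souza \cite{CMPRS} settled every orientation of $P_4$, with the bound $(\omega+7)^{\omega+8.5}$. Special cases had been obtained in \cite{ACN,Steiner}.
\item For triangle-free oriented graphs, Aboulker, Aubian, Charbit, and Thomassé \cite{AACT} settled the directed $P_6$. Mahmoud, Prazyan, and Ratul \cite{MPR} settled most oriented trees on five vertices in the same setting.
\end{itemize}

\subsection{Our contributions}

We give a short proof of the theorem of \cite{CMPRS}, in a stronger form.

\begin{theorem}\label{thm:main}
If $H$ is an orientation of $P_4$ and $D$ is a nonempty $H$-free oriented graph, then
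\[
\dichi(D)\le 13^{\,\omega(D)-1}.
\]
In particular, $H$ is $\dichi$-bounding and $\dichi(D)\le(\omega(D)+7)^{\omega(D)+8.5}$.
\end{theorem}

\paragraph{Structure of the paper and proof overview.}
Section~\ref{sec:prelim} sets up a minimal counterexample. In Section~\ref{sec:build} we choose a directed cycle and enlarge it to a set $S$ by repeatedly adding a vertex that has both an in-neighbor and an out-neighbor among those already chosen. The set $N[S]$ turns out to be \emph{dipolar}, which allows it to be colored independently of the rest of the graph. In Section~\ref{sec:bound} we bound the dichromatic numbers of three sets that cover $N[S]$. Section~\ref{sec:proof} completes the proof, and Section~\ref{sec:conclusion} contains closing remarks.

The framework comes from earlier work, although we use no earlier result without proof. Dipolar sets and the coloring step in Section~\ref{sec:proof} are due to \cite{ACN}, where distance layers are also colored by parity. From \cite{CMPRS} we take strong neighbors, partitions by first attachment, the argument for Lemma~\ref{lem:dipolar}, and the idea of minimizing a return path over all maximum cliques. In the triangle-free setting, \cite{AACT} and then \cite{MPR} color the strong neighbors of a shortest odd directed cycle by finding shortcuts, a close precedent for Lemma~\ref{lem:strong}.

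Three changes make the proof short.
\begin{itemize}
\item The strong neighbors of our cycle can be colored without using $H$ at all (Lemma~\ref{lem:strong}). This replaces the separate analyses of the different orientations, which form the longest part of \cite{CMPRS}.
\item We add strong neighbors until none is left. Second neighborhoods then need no separate treatment, and one lemma colors all the remaining vertices of $N[S]$ (Lemma~\ref{lem:first}).
\item A whole clique can be recovered from one of its arcs by adding strong neighbors (Lemma~\ref{lem:seed}). Each induction step therefore costs a constant factor instead of a factor linear in $\omega$, and there is no recurrence to solve.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Until the end of Section~\ref{sec:proof} we work in the following setting, aiming for a contradiction.

\begin{scenario}[Minimal counterexample]\label{scenario}
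$H$ is an orientation of $P_4$, and $D$ is a nonempty $H$-free oriented graph with $\dichi(D)>13^{\omega(D)-1}$ and as few vertices as possible. We put $\omega=\omega(D)$ and $\gamma=13^{\omega-2}$.
\end{scenario}

Clearly $\omega\ge2$. Also $D$ is strongly connected, since each directed cycle lies within one strongly connected component. By minimality, every proper subset of $V(D)$ has dichromatic number at most $13\gamma$, and
\stmt{eq:small}{every set with no clique of size $\omega$ has dichromatic number at most $\gamma$. This includes every subset of a neighborhood $N(v)$.}

\begin{observation}\label{obs:oneway}
Let $Z_1,Z_2,\dots$ be disjoint vertex sets. Suppose that the arcs between different sets all go from lower to higher index, or all go from higher to lower index. Then $\dichi(\bigcup_i Z_i)=\max_i\dichi(Z_i)$.
\end{observation}
\begin{proof}
A directed cycle in the union stays within one $Z_i$, so the sets can share their colors.
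\end{proof}

We encode $H$ by two signs. A \emph{$(+)$-neighbor} is an out-neighbor, and a \emph{$(-)$-neighbor} is an in-neighbor. Label the path $H$ as $h_1h_2h_3h_4$ so that $h_2\to h_3$. Define $\alpha,\beta\in\{+,-\}$ by requiring that $h_1$ be an $\alpha$-neighbor of $h_2$ and that $h_4$ be a $\beta$-neighbor of $h_3$. We use $H$-freeness only through the next observation.

\begin{observation}\label{obs:H}
Let $s',s,v,w$ be vertices, each adjacent to the next, such that $v$ is not adjacent to $s'$ and $w$ is adjacent to neither $s'$ nor $s$.
\begin{enumerate}
\item[(a)] If $s\to v$ and $s'$ is an $\alpha$-neighbor of $s$, then $w$ is not a $\beta$-neighbor of $v$.
\item[(b)] If $v\to s$ and $s'$ is a $\beta$-neighbor of $s$, then $w$ is not an $\alpha$-neighbor of $v$.
\end{enumerate}
\end{observation}
\begin{proof}
The hypotheses give the four vertices pairwise different neighborhoods, so they are distinct and induce a path. If (a) fails, then $s'svw$ is a copy of $H$. If (b) fails, then $wvss'$ is one.
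\end{proof}

Following \cite{ACN,CMPRS}, we call a nonempty vertex set \emph{dipolar} if none of its vertices has both an in-neighbor and an out-neighbor outside it.

\section{Building a dipolar set}\label{sec:build}

\subsection{Seeds}

\begin{definition}
A \emph{strong neighbor} of $Z\subseteq V(D)$ is a vertex, possibly in $Z$, that has both an in-neighbor and an out-neighbor in $Z$. The set $Z$ is \emph{closed} if it contains all its strong neighbors. An arc is a \emph{seed} if every closed set containing its two ends contains a clique of size $\omega$.
\end{definition}

\begin{lemma}\label{lem:seed}
Every clique of size $\omega$ contains both ends of a seed.
\end{lemma}
\begin{proof}
Any three pairwise adjacent vertices can be named so that $x\to y\to z$. While at least three vertices of the clique remain, choose such a triple among them and delete $y$. The last two vertices are joined by an arc. A closed set containing them contains every deleted vertex, as we see by undoing the deletions in reverse order.
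\end{proof}

\subsection{Growing a seed into a dipolar set}

Among all seeds $x\to y$, choose one minimizing $\ell=\dist(y,x)$. Note that $\ell\ge2$. Let
\[
y=p_0\to p_1\to\dots\to p_\ell=x
\]
be a shortest directed path, and put $C=\{p_0,\dots,p_\ell\}$. Together with the seed, this path forms a directed cycle.

Starting from $C$, add a new strong neighbor of the current set for as long as one exists. Let $q_1,\dots,q_m$ be the added vertices, in order, and put $S=C\cup\{q_1,\dots,q_m\}$. Each addition preserves strong connectivity, so $D[S]$ is strongly connected. Moreover, $S$ is closed and contains the ends of a seed, so it contains a clique of size $\omega$.

\begin{lemma}\label{lem:dipolar}
A vertex with an in-neighbor in $S$ has no $\beta$-neighbor outside $N[S]$. A vertex with an out-neighbor in $S$ has no $\alpha$-neighbor outside $N[S]$. In particular, $N[S]$ is dipolar.
\end{lemma}
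\begin{proof}
Let $v$ have a neighbor in $S$ and a neighbor $w\notin N[S]$. Then $v\notin S$. As $S$ is closed, the neighbors of $v$ in $S$ are all in-neighbors or all out-neighbors. As $S$ contains a maximum clique, $S\setminus N(v)$ is nonempty. By strong connectivity, there are arcs in both directions between $S\cap N(v)$ and $S\setminus N(v)$. So for either sign $\sigma$, some $s\in S\cap N(v)$ has a $\sigma$-neighbor $s'\in S\setminus N(v)$.

If $v$ has an in-neighbor in $S$, take $\sigma=\alpha$ and apply Observation~\ref{obs:H}(a) to $s',s,v,w$. Otherwise take $\sigma=\beta$ and apply Observation~\ref{obs:H}(b).
\end{proof}

\section{Bounding the dichromatic number of $N[S]$}\label{sec:bound}

We order $S$ in two ways:
\begin{align*}
\text{the $(-)$-ordering:}&\quad p_0,p_1,\dots,p_\ell,\ q_1,\dots,q_m,\\
\text{the $(+)$-ordering:}&\quad p_\ell,\dots,p_1,p_0,\ q_1,\dots,q_m.
\end{align*}
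In the $\sigma$-ordering, every vertex except the first is preceded by one of its $\sigma$-neighbors. Every vertex of $N[S]$ has a neighbor in $S$, and hence a first neighbor in each ordering. Define three sets:
\begin{itemize}
\item $A$ consists of the vertices of $N[S]$ whose first neighbor in the $\alpha$-ordering is an in-neighbor;
\item $B$ consists of the vertices of $N[S]$ whose first neighbor in the $\beta$-ordering is an out-neighbor;
\item $X$ consists of the strong neighbors of $C$.
\end{itemize}

\begin{observation}\label{obs:cover}
$N[S]=A\cup B\cup X$.
\end{observation}
\begin{proof}
Let $v\in N[S]\setminus X$, and consider its first neighbors in the two orderings. If $v$ has a neighbor in $C$, both lie in $C$. If not, they are the same vertex $q_i$. Since $v\notin X$, in either case they are both in-neighbors or both out-neighbors. So $v\in A\cup B$.
\end{proof}

\subsection{First attachments}

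\begin{lemma}\label{lem:first}
$\dichi(A)\le2\gamma$ and $\dichi(B)\le2\gamma$.
\end{lemma}
\begin{proof}
Let $s_0,s_1,\dots$ be the $\alpha$-ordering, and let $A_i$ be the set of vertices of $A$ whose first neighbor is $s_i$. By (\ref{eq:small}), $\dichi(A_i)\le\gamma$.

Suppose $v\in A_i$ and $w\in A_j$ are adjacent, where $1\le i<j$. Let $s'$ be an $\alpha$-neighbor of $s_i$ that precedes it. Then $s_i\to v$, the vertex $v$ is not adjacent to $s'$, and $w$ is adjacent to neither $s'$ nor $s_i$. By Observation~\ref{obs:H}(a), $w$ is not a $\beta$-neighbor of $v$. Thus Observation~\ref{obs:oneway} applies to $A_1,A_2,\dots$, and $\gamma$ colors suffice for their union. Another $\gamma$ colors suffice for $A_0$.

For $B$, repeat the argument with the $\beta$-ordering and Observation~\ref{obs:H}(b).
\end{proof}

\subsection{The strong neighbors of the cycle}

\begin{lemma}\label{lem:strong}
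$\dichi(X)\le9\gamma$.
\end{lemma}
\begin{proof}
Let $X'=X\setminus(N(p_0)\cup N(p_1)\cup N(p_\ell))$. By (\ref{eq:small}), it suffices to show that $\dichi(X')\le6\gamma$. Put $X_i=\{v\in X':\dist(p_0,v)=i\}$. Each vertex of $X'$ differs from $p_0$ and has an in-neighbor among $p_2,\dots,p_{\ell-1}$, so $X_1,\dots,X_\ell$ partition $X'$.
\stmt{eq:layer}{For $1\le i\le\ell$, the set $X_i\setminus(N(p_{i-1})\cup N(p_i))$ has no clique of size $\omega$.}
Otherwise, by Lemma~\ref{lem:seed}, this set contains both ends of a seed $u\to v$. Since $u,v\in X'$, there are arcs $p_a\to u$ and $v\to p_b$ with $2\le a,b\le\ell-1$. As $\dist(p_0,p_j)=j$ for every $j$, these arcs give $i\le a+1$ and $b\le i+1$. But $a\notin\{i-1,i\}$, and therefore $a\ge i+1\ge b$. The directed walk
\[
v\to p_b\to p_{b+1}\to\dots\to p_a\to u
\]
shows that $\dist(v,u)\le a-b+2\le\ell-1$, contrary to the choice of $\ell$. This proves (\ref{eq:layer}).

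\medskip
By (\ref{eq:small}) and (\ref{eq:layer}), $\dichi(X_i)\le3\gamma$ for every $i$. No arc goes from $X_i$ to $X_j$ when $j\ge i+2$. Hence, by Observation~\ref{obs:oneway}, $3\gamma$ colors suffice for all the sets $X_i$ with $i$ even, and another $3\gamma$ for those with $i$ odd.
\end{proof}

\section{Orientations of $P_4$ are $\dichi$-bounding}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose the first inequality fails, so that we are in Scenario~\ref{scenario}. By Observation~\ref{obs:cover}, the sets $U_1=A\cup X$ and $U_2=B\setminus U_1$ partition $N[S]$. By Lemmas~\ref{lem:first} and~\ref{lem:strong}, we can dicolor $U_1$ with $11\gamma$ colors and $U_2$ with $2\gamma$ other colors. By minimality, we can dicolor $W=V(D)\setminus N[S]$ with these same $13\gamma$ colors.

A monochromatic directed cycle would meet $W$ and exactly one of the two parts, say $U_k$. It would then contain an arc from $U_k$ to $W$ and an arc from $W$ to $U_k$. But every vertex of $U_1$ has an in-neighbor in $S$, and every vertex of $U_2$ has an out-neighbor in $S$. So by Lemma~\ref{lem:dipolar}, no vertex of $U_1$ has a $\beta$-neighbor in $W$, and no vertex of $U_2$ has an $\alpha$-neighbor in $W$. Thus no such cycle exists, and $\dichi(D)\le13\gamma=13^{\omega-1}$, a contradiction.

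For the last assertion, note that $13^{\omega-1}\le(\omega+3)^{\omega+4}$ for all $\omega\ge1$. This is clear if $\omega=1$ or $\omega\ge10$. In the remaining cases,
\[
\left(\frac{13}{\omega+3}\right)^{\omega-1}\le\left(\frac{13}{5}\right)^8<5^5\le(\omega+3)^5.\qedhere
\]
\end{proof}

The last estimate shows that Theorem~\ref{thm:main} also implies the finer bounds given in \cite{CMPRS} for individual orientations, the smallest of which is $(\omega+3)^{\omega+4.5}$.

\section{Conclusion}\label{sec:conclusion}

For the paths $\to\to\leftarrow$ and $\leftarrow\to\to$, where $\alpha=\beta$, the argument of Lemma~\ref{lem:first} suffices by itself. Let $D$ be $H$-free and strongly connected, with at least two vertices. Order all its vertices as $s_0,s_1,\dots$ so that each vertex after $s_0$ is preceded by an $\alpha$-neighbor, and let $F_i$ be the set of vertices whose first neighbor is $s_i$. By the two parts of Observation~\ref{obs:H}, no vertex of $F_i$ has an $\alpha$-neighbor in $F_j$ when $1\le i<j$. Hence $\dichi(D)\le2\max_v\dichi(N(v))$, and induction gives the bound $2^{\omega-1}$ for these two paths.

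We have not tried to optimize the constant $13$. Our method loses a constant factor each time the clique number grows, so it does not answer the question of \cite{CMPRS} of whether some orientation of $P_4$ admits a polynomial bound. On the other hand, Lemmas~\ref{lem:seed} and~\ref{lem:strong} use only strong connectivity and (\ref{eq:small}). They apply whichever oriented forest is excluded, and may help with further cases of Conjecture~\ref{con:acn}.

\begin{thebibliography}{99}

\bibitem{AACT} P. Aboulker, G. Aubian, P. Charbit, and S. Thomassé. $(\overrightarrow{P_6}$, triangle)-free oriented graphs have bounded dichromatic number. \emph{Electron. J. Combin.} 31(4):P4.60, 2024.

\bibitem{ACN} P. Aboulker, P. Charbit, and R. Naserasr. Extension of Gyárfás--Sumner conjecture to digraphs. \emph{Electron. J. Combin.} 28(2):P2.27, 2021.

\bibitem{CSS} M. Chudnovsky, A. Scott, and P. Seymour. Induced subgraphs of graphs with large chromatic number. XI. Orientations. \emph{European J. Combin.} 76:53--61, 2019.

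\bibitem{CMPRS} L. Cook, T. Masařík, M. Pilipczuk, A. Reinald, and U. S. Souza. Proving a directed analogue of the Gyárfás--Sumner conjecture for orientations of $P_4$. \emph{Electron. J. Combin.} 30(3):P3.36, 2023. arXiv:2209.06171.

\bibitem{Erdos} P. Erd\H{o}s. Graph theory and probability. \emph{Canad. J. Math.} 11:34--38, 1959.

\bibitem{Gyarfas} A. Gyárfás. On Ramsey covering-numbers. In \emph{Infinite and Finite Sets}, pages 801--816. North-Holland, 1975.

\bibitem{Gyarfas115} A. Gyárfás. Problem 115. \emph{Discrete Math.} 79:109--110, 1989/90.

\bibitem{KT} H. A. Kierstead and W. T. Trotter. Colorful induced subgraphs. \emph{Discrete Math.} 101:165--169, 1992.

\bibitem{MPR} R. Mahmoud, A. Prazyan, and S. M. K. Ratul. Dichromatic bounds for triangle-free digraphs forbidding orientations of 5-vertex trees. arXiv:2612.11938, 2026.

\bibitem{NL} V. Neumann-Lara. The dichromatic number of a digraph. \emph{J. Combin. Theory Ser. B} 33:265--270, 1982.

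\bibitem{SS} A. Scott and P. Seymour. A survey of $\chi$-boundedness. \emph{J. Graph Theory} 95:473--504, 2020.

\bibitem{Steiner} R. Steiner. On coloring digraphs with forbidden induced subgraphs. \emph{J. Graph Theory} 103(2):323--339, 2023.

\bibitem{Sumner} D. P. Sumner. Subtrees of a graph and the chromatic number. In \emph{The Theory and Applications of Graphs}, pages 557--576. Wiley, 1981.

\end{thebibliography}
\end{document}
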